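\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tz}{\tilde z}
\newcommand{\tH}{\widetilde H}
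\newcommand{\tK}{\widetilde K}
\newcommand{\tT}{\widetilde T}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Enumeration of non-oriented maps via a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonzom, Chapuy and Dołęga used the BKP hierarchy to count maps, bipartite maps and triangulations on non-oriented surfaces. They obtained cubic recurrences with non-polynomial coefficients, and large ODEs of order five for the generating functions of rooted objects.

We show that in each of these models the generating function is linked to its orientable counterpart by a Riccati equation. This gives a pair of quadratic recurrences with polynomial coefficients, each as short as the orientable one. We deduce ODEs of order three, and we prove that this order is optimal. We also prove that an algebraic ODE exists for non-oriented maps and bipartite maps with any bound on the face degrees.
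\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about recurrence formulas for the number of maps of given size and genus. A \emph{map} is a connected multigraph cellularly embedded in a closed surface, up to homeomorphism. It is \emph{rooted} if one corner is distinguished and oriented. We say \emph{non-oriented} when the surface may or may not be orientable. The \emph{genus} $g\in\frac12\mathbb N$ is defined by writing the Euler characteristic as $2-2g$.

On orientable surfaces, the KP equation leads to quadratic recurrences with polynomial coefficients that fit in one or two lines. They are due to Goulden and Jackson for triangulations~\cite{GJ08}, to Carrell and Chapuy for general maps~\cite{CC15}, and to Kazarian and Zograf for bipartite maps~\cite{KZ15}.

The non-oriented versions of these three models were treated by Bonzom, Chapuy and Dołęga~\cite{BCD22} with the BKP hierarchy, following work of Carrell on triangulations~\cite{Car14}. Their results are of two kinds. The first BKP equation gives cubic recurrences, whose coefficients are not polynomial because this equation compares the unknown series at the vertex weights $u$ and $u\pm2$. Combining three BKP equations removes the shifts and gives an ODE of order five and degree five for the series of rooted maps. For general maps this ODE fills more than a page. To our knowledge these are the best formulas available so far.

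Our first result is that much shorter formulas exist, once the non-oriented numbers are computed together with a suitable orientable sequence. Genus indices range over $\frac12\mathbb N$, and terms with a negative index are zero.

\begin{theorem}[Counting maps by edges and genus]\label{thm:main}
The number $\hh_n^g$ of rooted non-oriented maps of genus $g$ with $n$ edges satisfies, for $n\ge1$,
\begin{equation}\label{eq:h}
\hh_n^g=\qq_n^g+(2n-1)\bigl(2\hh_{n-1}^{g-1/2}+\qq_{n-1}^{g-1/2}\bigr)
+\sum_{\substack{n_1+n_2=n-1\\ g_1+g_2=g+1/2}}(\hh_{n_1}^{g_1}-\qq_{n_1}^{g_1})(\hh_{n_2}^{g_2}-\qq_{n_2}^{g_2}),
\end{equation}
where the integers $\qq_n^g$ are given by
\begin{multline}\label{eq:q}
(n+1)\qq_n^g=4(2n-1)\bigl(\qq_{n-1}^g-\qq_{n-1}^{g-1/2}\bigr)+(n-1)(2n-1)(2n-3)\qq_{n-2}^{g-1}\\
+3\sum_{\substack{n_1+n_2=n-2\\ g_1+g_2=g}}(2n_1+1)(2n_2+1)\qq_{n_1}^{g_1}\qq_{n_2}^{g_2}.
\end{multline}
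The non-zero values for $n=0$ are $\hh_0^0=\qq_0^0=\qq_0^1=1$ and $\qq_0^{1/2}=-2$.
\end{theorem}

Equation~\eqref{eq:q} is the Carrell--Chapuy recurrence with the weights of vertices and faces lowered by one. This substitution is made once and for all, so no equation compares an unknown series at two values of its parameters. The new relation is~\eqref{eq:h}, which is a Riccati equation on generating functions. We prove it with separate control on vertices and faces (Theorem~\ref{thm:maps}). We obtain equally short relations for bipartite maps (Theorem~\ref{thm:bip}) and triangulations (Theorem~\ref{thm:tri}).

One may prefer, as in~\cite[Theorem~1.2]{BCD22}, an equation with no auxiliary sequence. For maps we give a closed ODE of order four and degree four that fits in one line, and an explicit one of order three (Theorem~\ref{thm:closed}). The order cannot be lowered further.

\begin{theorem}[The optimal order]\label{thm:order}
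Let $F$ be the generating function of rooted non-oriented maps, bipartite maps or triangulations, that is, one of the series $H,K,T$ of Sections~\ref{sec:maps} and~\ref{sec:others}. Take the weights to be either independent indeterminates, or all equal to a single indeterminate, which then records the genus. Then $F$ satisfies a non-trivial algebraic ODE of order three in the size variable, with coefficients polynomial in this variable and in the weights. It satisfies no such equation of smaller order.
\end{theorem}

It is pointed out in~\cite[Section~4.2]{BCD22} that the elimination used there for triangulations breaks down for $\ell$-angulations with $\ell\ge4$. For \emph{orientable} bipartite maps, Louf~\cite{Lou19} found a recurrence with shifts that controls all face degrees, and Bonzom~\cite{Bon26} recently obtained a system of ODEs when the degrees are bounded. Our method gives ODEs in the non-oriented case, whether the maps are bipartite or not.

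\begin{theorem}[Bounded face degrees]\label{thm:bounded}
Let $d\ge2$. Consider rooted non-oriented maps with face degrees at most $d+1$, or rooted non-oriented bipartite maps with face degrees at most $2d$. Their generating function by edges, vertices (of each colour) and faces of each degree satisfies a non-trivial algebraic ODE in the edge variable, with polynomial coefficients, of order at most $(d^2+3d-2)/2$. This remains true after any specialization of the weights, in particular for $\ell$-angulations for every $\ell\ge3$.
\end{theorem}

We do not claim that this last bound is sharp. For triangulations it gives four instead of three.

We do not use the BKP hierarchy. Instead we compare a real symmetric matrix integral with a Hermitian one, by means of a first-order operator that turns the skew product of the former into the scalar product of the latter. This operator is a classical tool~\cite{BN91,AFNvM00}, and Widom~\cite{Wid99} showed that it makes the two ensembles differ by a correction of finite rank. Section~\ref{sec:bounded} builds on that idea.

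Two special cases anticipate our formulas. For maps with one face, relations between the non-oriented and orientable counts appear in~\cite{GJ97,Led09}, and the former already involves a shift by one. In the double scaling limit, following~\cite{BN91,HM90}, Garoufalidis and Mariño~\cite{GM10} conjectured that the non-orientable map asymptotics constants are governed by the Riccati equation $2v'-v^2+3u=0$, with $u$ a solution of Painlevé~I. Carrell~\cite{Car14} proved this. Our equations are exact analogues of theirs at finite size. A quadratic recurrence at finite size was asked for in~\cite[Problem~2]{GM10}, and Theorem~\ref{thm:main} provides one in coupled form.

\subsection*{Structure of the paper}
Section~\ref{sec:matrix} recalls the matrix integrals and proves the identity behind all three Riccati equations. Section~\ref{sec:maps} applies it to maps, and Section~\ref{sec:others} to bipartite maps and triangulations. Theorems~\ref{thm:order} and~\ref{thm:bounded} are proved in Sections~\ref{sec:order} and~\ref{sec:bounded}. Appendix~\ref{app:tables} lists the first values.

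Throughout, we write
\[ \vt=t\frac{d}{dt},\qquad \tu=u-1,\qquad \tv=v-1,\qquad \tz=z-1. \]

\section{A few words on matrix integrals}\label{sec:matrix}

Let $V(x)=\sum_{k\ge1}p_k\ep^kx^k/k$ with real $p_k$, and let $\Delta(\xx)=\prod_{i<j}(x_j-x_i)$. For $\beta\in\{1,2\}$ and integers $M\ge N\ge1$, the Gaussian and Laguerre integrals are respectively
\begin{align}
Z_\beta&=\int_{\RR^N}|\Delta(\xx)|^\beta\prod_{i=1}^N e^{\frac\beta2(V(x_i)-x_i^2/2)}\,dx_i,\label{eq:gauss}\\
Z_\beta&=\int_{\RR_{>0}^N}|\Delta(\xx)|^\beta\prod_{i=1}^N x_i^{\frac\beta2(M-N+1)-1}e^{\frac\beta2(V(x_i)-x_i)}\,dx_i.\label{eq:laguerre}
\end{align}
All integrals are taken coefficient by coefficient in $\ep$, and have values in the field $\LL=\RR((\ep))$. Expectations, variances and covariances refer to the normalized integrands, in the same formal sense. We write $\sigma_k=\sigma_k(\xx)=\sum_ix_i^k$.

The following consequence of Wick's formula is classical. See~\cite{BIZ80,DF03} for $\beta=2$, and~\cite{GJ97} and~\cite[Appendix]{BCD21} for $\beta=1$.

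\begin{proposition}\label{prop:wick}
For the integral~\eqref{eq:gauss}, the series $\frac2\beta\ep\partial_\ep\log Z_\beta$ counts rooted maps with at least one edge, with weight $\ep^2$ per edge, $N$ per vertex and $p_k$ per face of degree $k$. For the integral~\eqref{eq:laguerre}, it counts rooted bipartite maps with at least one edge, with weight $\ep$ per edge, $N$ per black vertex, $M$ per white vertex and $p_k$ per face of degree $2k$, the root vertex being black. The maps are non-oriented if $\beta=1$ and orientable if $\beta=2$.
\end{proposition}

The coefficients of these series are polynomials in the weights. It is therefore enough to prove our identities when $N$ is a large even integer, $M\ge N$ is an integer, and the face weights are non-zero real numbers.

Let $w$ be the weight of one variable for $\beta=1$, and choose a polynomial $f$ as follows:
\begin{align*}
w&=e^{(V-x^2/2)/2}, & f&\in\{1,\ 1-\ep x\} &&\text{in the Gaussian case},\\
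w&=x^{(M-N-1)/2}e^{(V-x)/2}, & f&\in\{x,\ x(1-\ep x)\} &&\text{in the Laguerre case}.
\end{align*}
Set
\[ W=fw^2,\qquad A=-\frac{2(fw)'}{w}=-\frac{(fW)'}{W}, \]
and \emph{assume that $A$ is a polynomial in $x$}. For $g,h\in\LL[x]$ define
\begin{gather*}
\langle g,h\rangle=\int ghW,\qquad
\omega(g,h)=\frac12\iint\sgn(y-x)\,g(x)h(y)\,w(x)w(y)\,dx\,dy,\\
\DD g=\frac{(fwg)'}{w}=fg'-\frac12Ag .
\end{gather*}
The function $fwg$ vanishes at both ends of the interval of integration, so integrating over $x$ gives
\begin{equation}\label{eq:intertwine}
\omega(\DD g,h)=\langle g,h\rangle ,
\end{equation}
as in~\cite{AFNvM00}. We also need de Bruijn's formula~\cite{dB55}: for even $N$ and $g_1,\dots,g_N\in\LL[x]$,
\begin{equation}\label{eq:debruijn}
\int_{x_1<\dots<x_N}\det\bigl(g_k(x_i)\bigr)\prod_iw(x_i)\,dx_i=\Pf\bigl(2\omega(g_k,g_l)\bigr)_{1\le k,l\le N}.
\end{equation}

For the rest of this section $N$ is even. We let $\xx=(x_1,\dots,x_N)$ and $\yy=(y_1,\dots,y_{N-1})$ be \emph{independent}, with densities proportional to $|\Delta(\xx)|\prod_i w(x_i)$ and $\Delta(\yy)^2\prod_j W(y_j)$.

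\begin{lemma}\label{lem:key}
Let $\chi(x)=\prod_j(x-y_j)$. Expanding at $x=\infty$, we have
\[ \EE\,[x^{-1}]\,\frac{\DD\chi(x)}{\prod_i(x-x_i)}=0 . \]
\end{lemma}

\begin{proof}
Let $\pi=\EE\chi$. We first recall why $\langle\pi,x^k\rangle=0$ for $k\le N-2$ (Heine's formula). Up to a constant, this product is the integral of $\Delta(\yy,x)\cdot\Delta(\yy)x^k$ against a symmetric weight in $N$ variables. The antisymmetrization of $\Delta(\yy)x^k$ is zero, because its degree is smaller than $\binom N2$.

Take $(g_1,\dots,g_N)=(1,x,\dots,x^{N-2},\DD\pi)$. Expanding along $g_N$ gives
\[ \frac{\det(g_k(x_i))}{\Delta(\xx)}=\sum_i\frac{\DD\pi(x_i)}{\prod_{k\ne i}(x_i-x_k)}=[x^{-1}]\frac{\DD\pi(x)}{\prod_i(x-x_i)}. \]
This function of $\xx$ is symmetric, so the expectation in the lemma is a multiple of~\eqref{eq:debruijn}. By~\eqref{eq:intertwine}, $\omega(\DD\pi,x^k)=\langle\pi,x^k\rangle=0$ for $k\le N-2$. Hence the last row of the matrix in~\eqref{eq:debruijn} vanishes, and so does its Pfaffian.
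\end{proof}

In the three models of~\cite{BCD22} the polynomial $A$ will be quadratic. The lemma then involves only the means and variances of the two traces.

\begin{proposition}\label{prop:key}
Assume that $\deg A\le2$. Write $f=f_0+f_1x+f_2x^2$ and $X=\sigma_1(\xx)-\sigma_1(\yy)$. Then
\begin{equation}\label{eq:key}
\EE\,A(X)=2(N-1)f_1+2f_2\,\EE\bigl[(N-1)X+\sigma_1(\yy)\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Call $B$ the right-hand side of~\eqref{eq:key}. We have
\begin{align*}
\frac{\chi(x)}{\prod_i(x-x_i)}&=\frac1x+\frac X{x^2}+\frac{X^2+\sigma_2(\xx)-\sigma_2(\yy)}{2x^3}+O(x^{-4}),\\
\frac{\chi'(x)}{\prod_i(x-x_i)}&=\frac{N-1}{x^2}+\frac{(N-1)X+\sigma_1(\yy)}{x^3}+O(x^{-4}).
\end{align*}
Since $\DD\chi=f\chi'-\frac12A\chi$, Lemma~\ref{lem:key} multiplied by $4$ reads
\begin{equation}\label{eq:2B}
2B=\EE\,A(X)+\EE\Bigl[\sum_iA(x_i)-\sum_jA(y_j)\Bigr].
\end{equation}
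If $\rho$ is the density of $\xx$, then $\sum_i\partial_{x_i}(f(x_i)\rho)$ has integral zero. This gives
\[ \EE\sum_iA(x_i)=\EE\sum_{i\ne k}\frac{f(x_i)-f(x_k)}{x_i-x_k}=N(N-1)f_1+2(N-1)f_2\,\EE\sigma_1(\xx). \]
The same computation for $\yy$ gives
\[ \EE\sum_jA(y_j)=(N-1)(N-2)f_1+2(N-2)f_2\,\EE\sigma_1(\yy). \]
The difference of these two quantities is $B$. Substituting it in~\eqref{eq:2B} proves the claim.
\end{proof}

\section{The case of maps}\label{sec:maps}

\subsection{Generating functions of maps}

Let $H_n$ be the generating polynomial of rooted non-oriented maps with $n$ edges, with weight $u$ per vertex and $z$ per face. Let $\tH_n$ be that of rooted \emph{orientable} maps, with weights $\tu$ and $\tz$. Thus $H_0=uz$ and $\tH_0=\tu\tz$. Set $H=\sum_{n\ge0}H_nt^n$ and $\tH=\sum_{n\ge0}\tH_nt^n$. The recurrence of Carrell and Chapuy~\cite{CC15} states that, for $n\ge1$,
\begin{multline}\label{eq:CC}
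(n+1)\tH_n=2(2n-1)(\tu+\tz)\tH_{n-1}+(n-1)(2n-1)(2n-3)\tH_{n-2}\\
+3\sum_{i+j=n-2}(2i+1)(2j+1)\tH_i\tH_j .
\end{multline}
In this section $t=\ep^2$.

\begin{lemma}\label{lem:moments}
Take $p_k=z$ for all $k$ in~\eqref{eq:gauss}, and let $G=Nz+\frac2\beta\ep\partial_\ep\log Z_\beta$. Then
\[ \EE\sigma_1=\ep G,\qquad \tfrac\beta2\Var\sigma_1=N+t(2\vt+1)G . \]
\end{lemma}

\begin{proof}
Here $e^V=(1-\ep x)^{-z}$. Insert $e^{\beta\alpha\sigma_1/2}$ in the integral and translate every variable by $\alpha$. The result is
\[ e^{\beta N\alpha^2/4}(1-\ep\alpha)^{-\beta Nz/2}Z_\beta(\bar\ep),\qquad \bar\ep=\frac{\ep}{1-\ep\alpha}. \]
As $\partial_\alpha\bar\ep=\bar\ep^{\,2}$, applying $\frac2\beta\partial_\alpha\log$ gives $N\alpha+\bar\ep\,G|_{\ep=\bar\ep}$. Its value at $\alpha=0$ is $\EE\sigma_1$, and its derivative there is $\frac\beta2\Var\sigma_1$.
\end{proof}

\begin{theorem}[Counting maps by vertices, faces, and genus]\label{thm:maps}
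The series $Y=H-\tH$ satisfies
\begin{equation}\label{eq:ricH}
Y=u+z-1+tY^2+t(2\vt+1)(2H+\tH).
\end{equation}
In other words, for $n\ge1$,
\begin{equation}\label{eq:recH}
H_n=\tH_n+(2n-1)(2H_{n-1}+\tH_{n-1})+\sum_{i+j=n-1}(H_i-\tH_i)(H_j-\tH_j).
\end{equation}
\end{theorem}

\begin{proof}
Take $u=N$ even, $w=e^{-x^2/4}(1-\ep x)^{-z/2}$ and $f=1-\ep x$. Then
\[ W=e^{-x^2/2}(1-\ep x)^{-\tz},\qquad A=x-\ep x^2+(2-z)\ep . \]
So $\yy$ is the ensemble~\eqref{eq:gauss} with $\beta=2$, size $\tu$ and $p_k=\tz$. By Proposition~\ref{prop:wick}, the series $G$ of Lemma~\ref{lem:moments} is $H$ for $\xx$ and $\tH$ for $\yy$. By independence,
\[ \EE X=\ep Y,\qquad \EE X^2=tY^2+3u-1+t(2\vt+1)(2H+\tH). \]
Proposition~\ref{prop:key} says that $\EE X=\ep\,(\EE X^2+z-2u)$, which is~\eqref{eq:ricH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $z=u$. By Euler's formula, $H_n=\sum_g\hh_n^gu^{n+2-2g}$. Define $\qq_n^g$ by $\tH_n=\sum_g\qq_n^gu^{n+2-2g}$. The initial values come from $H_0=u^2$ and $\tH_0=(u-1)^2$. The coefficients of $u^{n+2-2g}$ in~\eqref{eq:recH} and~\eqref{eq:CC} give~\eqref{eq:h} and~\eqref{eq:q}.
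\end{proof}

\begin{remark}
For $u=1$ the series $\tH$ vanishes. Then~\eqref{eq:ricH} is a closed Riccati equation for maps counted regardless of genus, of the kind studied by Arquès and Béraud~\cite{AB00}. In particular, the lower bound of Theorem~\ref{thm:order} can fail for special numerical weights.
\end{remark}

\subsection{Removing the orientable series}

The closed equations are shortest in the variable $\xi=1/\ep$, and in this subsection primes denote $d/d\xi$. Set $m=\sum_{n\ge0}H_n\xi^{-2n-1}$ and
\[ \lambda=\xi^2-4(u+z)+2,\qquad C=6m'^2+\lambda m'-\xi m+2uz,\qquad E=2m'''+C. \]

\begin{theorem}[Closed equations for maps]\label{thm:closed}
The series $m$ satisfies the equation of order four and degree four
\begin{equation}\label{eq:order4}
E^2+6(E'm''-Em''')=9m''^2(12m'+\lambda).
\end{equation}
With $\eta=E/(3m'')$, it also satisfies the equation of order three
\begin{multline}\label{eq:order3}
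(\eta^2-8m'-\lambda)\bigl(m''\eta-\tfrac12C\bigr)+\eta\,(m-\xi m'-4m'm'')\\
+4m''^2+2\xi m''+8m'^3+\lambda m'^2-2m'-m^2+2uz=0 .
\end{multline}
\end{theorem}

\begin{proof}
Let $s=\sum_n\tH_n\xi^{-2n-1}$. Multiplying~\eqref{eq:CC} by $2\xi^{-2n}$ and summing gives
\begin{equation}\label{eq:chazy}
s'''=6s'^2-4(\tu+\tz)s'+2\tu\tz+\xi(\xi s'-s).
\end{equation}
We multiply by $2s''$ and integrate. All terms below vanish at $\xi=\infty$, so
\begin{equation}\label{eq:sigma}
s''^2=(\xi s'-s)^2+4s'(s'-\tu)(s'-\tz).
\end{equation}

For the moment, define $\eta=2(m-s)-\xi$ and $\phi=s'+\frac12$. Then $\eta'=2(m'-\phi)$ and $\xi s'-s=\xi\phi-m+\eta/2$. Equation~\eqref{eq:ricH} becomes
\begin{equation}\label{eq:eta}
2\eta'+\eta^2=12m'+\lambda,\qquad\text{that is,}\qquad \eta^2=4\phi+8m'+\lambda .
\end{equation}
Differentiating the second form twice, and using it to replace $\eta^2$, we find
\begin{align*}
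\phi'&=\eta(m'-\phi)-2m''-\tfrac12\xi,\\
\phi''&=6\phi^2-6m'^2+\lambda(\phi-m')+\eta\bigl(3m''+\tfrac12\xi\bigr)-2m'''-\tfrac12 .
\end{align*}
On the other hand,~\eqref{eq:chazy} reads
\[ \phi''=6\phi^2+\lambda\phi+\tfrac12\xi\eta-\xi m+2uz-\tfrac12 . \]
Comparing the two expressions gives $3m''\eta=E$, so $\eta$ is the series in the statement. Substituting it in the first form of~\eqref{eq:eta} gives~\eqref{eq:order4}.

After replacing $\eta^2$ in the same way, the two sides of~\eqref{eq:sigma} are respectively
\begin{gather*}
(4\phi+8m'+\lambda)(m'-\phi)^2-\eta(4m''+\xi)(m'-\phi)+\bigl(2m''+\tfrac12\xi\bigr)^2,\\
4\phi^3+\lambda\phi^2+(4uz-2\xi m)\phi+\eta(\xi\phi-m)+m^2+2m'+\tfrac14\xi^2-2uz .
\end{gather*}
In their difference the terms in $\phi^3$ and $\phi^2$ cancel, and $\phi$ has coefficient $4m''\eta-2C$. With $4\phi=\eta^2-8m'-\lambda$, this difference is the left-hand side of~\eqref{eq:order3}.
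\end{proof}

\begin{remark}
We have $E=-6uz\,\xi^{-2}+O(\xi^{-4})$, and $[\xi^{-2n}]E$ is $-2(n+1)H_n$ plus terms in $H_0,\dots,H_{n-1}$. So for $n\ge2$, the coefficient of $\xi^{-2n-2}$ in~\eqref{eq:order4} expresses $24(n+1)uzH_n$ as a sum of products of at most four of $H_0,\dots,H_{n-1}$. This is a closed recurrence with polynomial coefficients.
\end{remark}

\section{Recurrences for bipartite maps and triangulations}\label{sec:others}

\subsection{Non-oriented bipartite maps}

For $n\ge1$, let $K_n$ be the generating polynomial of rooted non-oriented bipartite maps with $n$ edges, with weights $u$, $v$, $z$ per black vertex, white vertex and face. Let $\tK_n$ be the orientable one, with weights $\tu,\tv,\tz$. Set $K_0=\tK_0=0$, $K=\sum_nK_nt^n$ and $\tK=\sum_n\tK_nt^n$.

Write $e_1,e_2,e_3$ for the elementary symmetric functions of $\tu,\tv,\tz$. Then $\tK_1=e_3$, and Kazarian and Zograf~\cite[Section~2.1]{KZ15} proved that, for $n\ge2$,
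\begin{multline}\label{eq:KZ}
(n+1)\tK_n=(2n-1)e_1\tK_{n-1}+(n-2)\bigl((n-1)^2+4e_2-e_1^2\bigr)\tK_{n-2}\\
+\sum_{i+j=n-2}(6i+4)j\,\tK_i\tK_j .
\end{multline}

\begin{theorem}[Counting bipartite maps by black/white vertices, faces, and genus]\label{thm:bip}
The series $Y=K-\tK$ satisfies
\begin{equation}\label{eq:ricK}
Y=t\Bigl((Y+z)(Y+u+v-1)+\tu\tv+\tK+\vt(2K+\tK)\Bigr).
\end{equation}
In other words, $K_1=uvz$, and for $n\ge2$ the differences $Y_n=K_n-\tK_n$ satisfy
\[ Y_n=(u+v+z-1)Y_{n-1}+2(n-1)K_{n-1}+n\tK_{n-1}+\sum_{i+j=n-1}Y_iY_j . \]
\end{theorem}

\begin{proof}
Here $t=\ep$. Insert $e^{\beta\alpha\sigma_1/2}$ in~\eqref{eq:laguerre} and rescale the variables by $1-\alpha$. The result is $(1-\alpha)^{-\beta NM/2}Z_\beta(t/(1-\alpha))$. Its first two logarithmic derivatives at $\alpha=0$ give
\begin{equation}\label{eq:momentsK}
\EE\sigma_1=NM+\tfrac2\beta\vt\log Z_\beta,\qquad \tfrac\beta2\Var\sigma_1=(\vt+1)\EE\sigma_1 .
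\end{equation}
Take $u=N$ even, $v=M$, $p_k=z$ for all $k$, and $f=x(1-tx)$. Then
\[ W=x^{v-u}e^{-x}(1-tx)^{-\tz},\qquad A=-tx^2+\bigl(1+(v-u-z+3)t\bigr)x-(v-u+1). \]
So $\yy$ is the ensemble~\eqref{eq:laguerre} with $\beta=2$ and parameters $\tu,\tv,\tz$. Put $a=\EE X$ and $b=\EE\sigma_1(\yy)$. By~\eqref{eq:momentsK} and Proposition~\ref{prop:wick},
\[ a=u+v-1+Y,\qquad b=\tu\tv+\tK,\qquad \EE X^2=a^2+2a+3b+\vt(2K+\tK). \]
Proposition~\ref{prop:key} gives $\EE A(X)=2\tu-2t(\tu a+b)$, which rearranges to
\[ Y=t\bigl(\EE X^2-(u+v+1-z)a-2b\bigr)=t\bigl(a(Y+z)+b+\vt(2K+\tK)\bigr).\qedhere \]
\end{proof}

\subsection{Non-oriented triangulations}

A triangulation is a map whose faces all have degree three. For $n\ge1$, let $T_n$ be the generating polynomial of rooted non-oriented triangulations with $2n$ faces, with weight $u$ per vertex. Those of genus $g$ have $n+2-2g$ vertices. Let $\tT_n$ be the orientable polynomial, with weight $\tu$. We use the conventions
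\[ T_0=u(u+1),\qquad \tT_0=\tu^2, \]
and set $T=\sum_{n\ge0}T_nt^n$ and $\tT=\sum_{n\ge0}\tT_nt^n$. With its boundary terms written out, the Goulden--Jackson recurrence~\cite{GJ08} states that, for $n\ge1$,
\begin{multline}\label{eq:GJ}
(n+1)\tT_n=4(3n-1)\tu\,\tT_{n-1}+4n(3n-2)(3n-4)\tT_{n-2}\\
+4\sum_{i+j=n-2}(3i+2)(3j+2)\tT_i\tT_j+2\tu\,\delta_{n,1}.
\end{multline}

\begin{theorem}[Counting triangulations by faces and genus]\label{thm:tri}
The series $Y=T-\tT$ satisfies
\begin{equation}\label{eq:ricT}
Y=3u-1+tY^2+t(6\vt+4)(2T+\tT).
\end{equation}
In other words, for $n\ge1$,
\[ T_n=\tT_n+(6n-2)(2T_{n-1}+\tT_{n-1})+\sum_{i+j=n-1}(T_i-\tT_i)(T_j-\tT_j). \]
\end{theorem}

\begin{proof}
Take $V=\gamma x^3/3$ in~\eqref{eq:gauss}, with $\gamma=\ep^3$ and $t=\gamma^2$, and let $\rho$ be the density. The integrals of $\sum_i\partial_{x_i}(g\rho)$ and $\sum_i\partial_{x_i}(x_ig\rho)$ vanish. For $g=1$ and $g=\sigma_1$ this gives
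\begin{align*}
\EE\sigma_1&=\gamma\,\EE\sigma_2, & \tfrac\beta2\Var\sigma_1&=N+\tfrac\beta2\gamma\Cov(\sigma_2,\sigma_1),\\
\EE\sigma_2&=N\bigl(N-1+\tfrac2\beta\bigr)+\gamma\,\EE\sigma_3, & \tfrac\beta2\Cov(\sigma_2,\sigma_1)&=\EE\sigma_1+\tfrac\beta2\gamma\Cov(\sigma_3,\sigma_1).
\end{align*}
Moreover $\gamma\,\EE\sigma_3=\frac2\beta\ep\partial_\ep\log Z_\beta$ and $\frac\beta2\gamma\Cov(\sigma_3,\sigma_1)=3\gamma\partial_\gamma\EE\sigma_1$. With $G=\EE\sigma_2$, we obtain
\[ \EE\sigma_1=\gamma G,\qquad \tfrac\beta2\Var\sigma_1=N+t(6\vt+4)G . \]
Now take $u=N$ even and $f=1$, so that $W=e^{V-x^2/2}$ and $A=x-\gamma x^2$. By Proposition~\ref{prop:wick} and our conventions, $G=T$ for $\xx$ and $G=\tT$ for $\yy$. Hence $\EE X=\gamma Y$, and $\EE X^2$ is the right-hand side of~\eqref{eq:ricT}. Proposition~\ref{prop:key} says that $\EE X=\gamma\,\EE X^2$.
\end{proof}

\section{The optimal order}\label{sec:order}

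We treat the three models together. Let $F$ be one of $H,K,T$, let $\tF$ be its orientable companion, and let $Y=F-\tF$. Let $\KK$ be the field generated over $\QQ$ by the weights, in either setting of Theorem~\ref{thm:order}. Put
\[ (\kappa,\mu)=(\tfrac12,2),\ (1,1),\ (\tfrac16,6)\qquad\text{for } F=H,\ K,\ T \text{ respectively}. \]
Since $2F+\tF=3F-Y$, the Riccati equations~\eqref{eq:ricH}, \eqref{eq:ricK}, \eqref{eq:ricT} have the common form
\begin{equation}\label{eq:form1}
\vt Y-\kappa Y^2-3\vt F\in\operatorname{span}_{\KK(t)}\{1,\,Y,\,F\}.
\end{equation}
Likewise, the recurrences~\eqref{eq:CC}, \eqref{eq:KZ}, \eqref{eq:GJ} give
\begin{equation}\label{eq:form2}
\vt^3\tF+6\kappa(\vt\tF)^2\in\operatorname{span}_{\KK(t)}\{1,\,\tF,\,\vt\tF,\,\vt^2\tF,\,\tF^2,\,\tF\vt\tF\}.
\end{equation}

The minimal order of an algebraic ODE for $F$ equals the transcendence degree over $\KK(t)$ of the field
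\[ \mathcal F=\KK(t)(F,\vt F,\vt^2F,\dots). \]
We will show that $\tF,\vt\tF,Y$ form a transcendence basis of $\mathcal F(Y)$, and then that $Y$ is algebraic over $\mathcal F$. The first lemma reflects the well-known link between Hermitian integrals and the $\sigma$-forms of the Painlevé equations, see e.g.~\cite{FW01}.

\begin{lemma}\label{lem:sigma}
The series $\vt^2\tF$ is algebraic over $\KK(t,\tF,\vt\tF)$.
\end{lemma}

\begin{proof}
For maps this follows from~\eqref{eq:sigma}, since $\xi$ is algebraic over $\KK(t)$.

For bipartite maps, put $q=t\vt\tK$, $J=(\vt+1)\tK-e_1q-2q^2$ and $P(x)=x(x+\tu)(x+\tv)(x+\tz)$. Then $\vt J=(t^{-1}-e_1-4q)\vt q$, and~\eqref{eq:KZ} can be written
\[ \vt^2q=(t^{-1}-e_1-4q)J-2P'(q). \]
Multiplying by $2\vt q$ and integrating gives $(\vt q)^2=J^2-4P(q)$.

For triangulations, put $r=\tu+t(6\vt+4)\tT$ and $q=t(3\vt+1)r$. Then~\eqref{eq:GJ} reads $2\vt q+r^2=(\vt+1)\tT$. Multiplying by $q$ and integrating gives
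\[ q^2+tr^3=tr\tT+\tfrac14(r-\tu)^2 . \]
In both cases the constant of integration is zero, as one sees at $t=0$, and the resulting relation has degree two in $\vt^2\tF$.
\end{proof}

We use twice the following \emph{specialization principle}. Suppose that some series, whose coefficients are polynomials in the weights, satisfy a non-zero polynomial relation. Then they still satisfy one after a weight $x$ is given a value $x_0$. Indeed, it suffices to divide the relation by the largest possible power of $x-x_0$ before substituting.

We also use the first-order case of the Maillet--Malgrange theorem~\cite{Mal89}. It says that if $\sum c_nx^n\in\CC[[x]]$ satisfies a non-trivial algebraic ODE of order at most one, then $|c_n|\le C^{n+1}n!$ for some $C$. (The Gevrey order is bounded by the inverse of the least positive slope of the Newton polygon of the linearized operator. In order one such a slope is an integer.)

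\begin{lemma}\label{lem:indep}
The series $\tF$ and $\vt\tF$ are algebraically independent over $\KK(t)$.
\end{lemma}

\begin{proof}
Divide $\tH$, $\tK$, $\tT$ by $\tu\tz$, $\tu\tv\tz$, $\tu$ respectively. The coefficients remain polynomials, so we can then set $\tu=\tv=\tz=0$. Call $R=\sum_nR_nt^n$ the result. For $n\ge2$ the orientable recurrences reduce to $(n+1)R_n=P(n)R_{n-2}$, where $P(n)$ is respectively
\[ (n-1)(2n-1)(2n-3),\qquad (n-2)(n-1)^2,\qquad 4n(3n-2)(3n-4). \]
The pair $(R_0,R_1)$ is $(1,0)$ for maps and $(0,1)$ in the other two cases. Thus $R$ equals $S(t^2)$ or $tS(t^2)$, for a series $S$ with positive coefficients such that $S_k/S_{k-1}\sim ck^2$ with $c>0$.

If $\tF$ and $\vt\tF$ were dependent, then $R$ and $\vt R$ would be dependent over $\QQ(t)$ by specialization. As $\QQ(t)$ is algebraic over $\QQ(t^2)$, the series $S$ would satisfy an algebraic ODE of order at most one. Its coefficients grow too fast for this.
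\end{proof}

To separate $Y$ from $\tF$ we compare their growth more finely. Let $\mathcal G_\mu$ be the set of series $c=\sum c_nt^n\in\CC[[t]]$ with $\limsup|c_n/n!|^{1/n}\le\mu$. Equivalently,
\[ \|c\|_\rho:=\sum_n\frac{|c_n|\rho^n}{n!}<\infty\qquad\text{for all }0<\rho<1/\mu . \]
These norms are submultiplicative, so $\mathcal G_\mu$ is a ring. It is stable under $\vt$, and under division by $t$ of a series without constant term. The next fact is a standard kind of closure property of Gevrey series. We prove it because the exact value of $\mu$ matters here.

\begin{lemma}\label{lem:closed}
If $y\in\CC[[t]]$ is a root of a non-zero polynomial over $\mathcal G_\mu$, then $y\in\mathcal G_\mu$.
\end{lemma}

\begin{proof}
Take such a polynomial $P$ of minimal degree. Then $P'(y)\ne0$; let $k$ be its valuation. Write $y=y_0+t^ky_1$, where $y_0$ is a polynomial and $y_1(0)=0$. Then $P'(y_0)$ also has valuation $k$. Taylor's formula and $P(y)=0$ show that $t^{2k+1}$ divides $P(y_0)$. Dividing $P(y_0+t^ky_1)=0$ by $t^{2k}$, we get a polynomial equation
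\[ \sum_ib_iy_1^i=0,\qquad b_i\in\mathcal G_\mu,\quad b_0(0)=0,\quad b_1(0)\ne0 . \]
By the analytic implicit function theorem, its unique solution without constant term is $y_1=\Phi\bigl((b_i-b_i(0))_i\bigr)$, where $\Phi$ is a convergent power series in finitely many variables.

Fix $\rho<1/\mu$. Each argument of $\Phi$ lies in $t\mathcal G_\mu$, and $\|t^j\|_\rho=\rho^j/j!$. So a monomial of degree $j$ in these arguments has norm at most $C^j/j!$, for some constant $C$. Summing over the monomials of $\Phi$ gives $\|y_1\|_\rho<\infty$.
\end{proof}

\begin{lemma}\label{lem:trans}
The series $Y$ is transcendental over $\KK(t,\tF,\vt\tF)$.
\end{lemma}

\begin{proof}
Embed $\KK$ in $\RR$ by sending its indeterminates to algebraically independent numbers larger than $1$. By Lemma~\ref{lem:closed}, it suffices to show that $\tF\in\mathcal G_\mu$ and $Y\notin\mathcal G_\mu$.

The coefficients $\tF_n$ are non-negative and increase with the weights. To bound them we may therefore take $\tu,\tv,\tz$ all equal to one integer $N$. The series $Z_2/Z_2|_{\ep=0}$ is the exponential of a series with non-negative coefficients, so $\tF_n\le6n\,[t^n]\bigl(Z_2/Z_2|_{\ep=0}\bigr)$ for $n\ge1$. Let $\EE_0$ denote the expectation at $\ep=0$. Up to a factor polynomial in $n$, this bound is at most
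\[ \EE_0\,\sigma_2^n,\qquad \EE_0\,\sigma_1^n,\qquad \frac{\EE_0\,\sigma_2^{3n}}{9^n(2n)!} \]
in the three models. For the first two we expand $\prod_i(1-\ep x_i)^{-N}$, and for the third we use $\sigma_3^2\le\sigma_2^3$.

By homogeneity, $\sigma_2/2$ in the Gaussian case and $\sigma_1$ in the Laguerre case follow Gamma laws of scale one. The three bounds are thus at most $n^{O(1)}$ times
\[ 2^nn!,\qquad n!,\qquad \bigl(\tfrac89\bigr)^n\tbinom{3n}{n}n!\le6^nn! . \]
Hence $\tF\in\mathcal G_\mu$.

Now substitute $F_{n-1}=Y_{n-1}+\tF_{n-1}$ in the recurrences of Theorems~\ref{thm:maps}, \ref{thm:bip} and~\ref{thm:tri}. By induction all their terms are non-negative. We get $Y_1>0$ and $Y_n\ge2\mu(n-1)Y_{n-1}$ for $n\ge2$. Therefore $\limsup(Y_n/n!)^{1/n}\ge2\mu$, and $Y\notin\mathcal G_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By~\eqref{eq:form1} and~\eqref{eq:form2}, the field $\KK(t,\tF,\vt\tF,\vt^2\tF,Y)$ is stable under $\vt$ and equals $\mathcal F(Y)$. By Lemmas~\ref{lem:sigma}, \ref{lem:indep} and~\ref{lem:trans}, its transcendence degree over $\KK(t)$ is three. It remains to prove that $Y$ is algebraic over $\mathcal F$.

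In polynomial expressions, give weight $0$ to $\KK(t)$, weight $1$ to $Y$ and weight $k+1$ to $\vt^kF$. Differentiate $\tF=F-Y$ repeatedly, removing $\vt Y$ each time with~\eqref{eq:form1}. Up to terms of lower weight, this gives
\begin{align*}
\vt\tF&\equiv-\kappa Y^2-2\vt F,\\
\vt^2\tF&\equiv-2\kappa^2Y^3-6\kappa Y\vt F-2\vt^2F,\\
\vt^3\tF&\equiv-6\kappa^3Y^4-24\kappa^2Y^2\vt F-6\kappa Y\vt^2F-18\kappa(\vt F)^2-2\vt^3F .
\end{align*}
So~\eqref{eq:form2} becomes a polynomial relation
\[ -6\kappa Y\vt^2F+6\kappa(\vt F)^2-2\vt^3F+(\text{terms of weight at most }3)=0 . \]

Suppose that $Y$ is transcendental over $\mathcal F$. Then the coefficient of each power of $Y$ in this relation vanishes. The coefficient of $Y^1$ expresses $\vt^2F$ as a polynomial of weight at most $2$ in $F$ and $\vt F$. Hence $\mathcal F=\KK(t,F,\vt F)$, and $\vt^3F$ is a polynomial of weight at most $3$ in $F$ and $\vt F$. The coefficient of $Y^0$ then expresses $(\vt F)^2$, which has weight $4$, as a polynomial of weight at most $3$ in $F$ and $\vt F$.

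This is a non-trivial relation, so $\mathcal F$ has transcendence degree at most one and $\mathcal F(Y)$ at most two. This contradiction completes the proof.
\end{proof}

\section{The case of bounded face degrees}\label{sec:bounded}

We now prove Theorem~\ref{thm:bounded}. In the Gaussian case we take $\deg V=d+1$, $f=1$ and $\nu=2$. In the Laguerre case we take $\deg V=d$, $f=x$ and $\nu=1$. The edge variable is $t=\ep^\nu$.

A \emph{datum} consists of an even integer $u=N$, of non-zero real numbers $p_1,\dots,p_{\deg V}$, and, in the Laguerre case, of an integer $v=M\ge N$. In the Gaussian case we put $v=u$. Let $\partial=\ep\partial_\ep$ and $U=xV'$, so that $\partial w=\frac12Uw$ and $\partial W=UW$. The polynomial $A$ is $x-V'$ in the first case and $x-U-(v-u+1)$ in the second, so it has degree exactly $d$. The series to study is $F=2\partial\log Z_1$.

Let $\pi_k\in\LL[x]$ be the monic orthogonal polynomials for $\langle\cdot,\cdot\rangle$, and let $h_k=\langle\pi_k,\pi_k\rangle$. They exist, with $h_k\ne0$, because the form is positive definite at $\ep=0$. We write their recurrence as
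\[ x\pi_k=\pi_{k+1}+c_{2k}\pi_k+c_{2k-1}\pi_{k-1},\qquad c_{2k-1}=h_k/h_{k-1}\ne0 . \]
Then $\pi_k=x^k-s_kx^{k-1}+\cdots$, with $s_k=\sum_{i<k}c_{2i}$. For a polynomial $g$ we write $g\pi_j=\sum_kg_{jk}\pi_k$, and similarly $\DD\pi_j=\sum_k\DD_{jk}\pi_k$. Note that $g_{jk}=0$ if $|j-k|>\deg g$.

Let $\mathcal P$ be the space of polynomials of degree less than $N$. By~\eqref{eq:debruijn}, $Z_1^2$ is a constant multiple of $\det(\omega(x^i,x^j))_{0\le i,j<N}$. So $\omega$ is non-degenerate on $\mathcal P$. Let $\Pi$ be the projection onto $\mathcal P$ along its $\omega$-orthogonal complement, and set
\[ \psi_l=\pi_l-\Pi\pi_l=\sum_jb_{lj}\pi_j,\qquad
\Omega_{kl}=\frac{\omega(\psi_k,\psi_l)}{h_N}=\frac{\omega(\pi_k,\psi_l)}{h_N}. \]
The array $\Omega$ is antisymmetric, and $\Omega_{kl}=0$ unless $k,l\ge N$. Also $b_{lj}=\delta_{lj}$ for $j\ge N$.

We call \emph{generators} the following $r=(2d-2)+1+\binom d2=(d^2+3d-2)/2$ quantities:
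\[ c_{2N-d+1},\dots,c_{2N+d-2},\qquad \Sigma=\sum_{k<N}(x^\nu)_{kk},\qquad \Omega_{kl}\quad(N\le k<l<N+d). \]
A function of the datum with values in $\LL$ is \emph{tame} if it equals $P/Q$, with $Q\ne0$, for all data with $N$ large enough. Here $P$ and $Q$ are \emph{fixed} polynomials over $\QQ$, evaluated at $\ep$, the weights and the generators. Tame quantities form a ring, in which one can divide by any element that never vanishes. In the next three lemmas, the indices $j,k,l$ differ from $N$ by constants, and the index $m$ differs from $2N$ by a constant.

\begin{lemma}\label{lem:tame1}
The quantities $c_m$, $h_j/h_N$, $U_{jk}$ and $\DD_{jk}$ are tame.
\end{lemma}

\begin{proof}
The form $\langle\DD g,h\rangle=\int(fwg)'(fwh)$ is antisymmetric, and $f\pi_j'$ has degree at most $j$. Hence
\begin{equation}\label{eq:Djk}
\DD_{jk}=\tfrac12\sgn(j-k)A_{jk}.
\end{equation}
Extracting the coefficients of $\pi_k$ and $\pi_{k-1}$ in $f\pi_k'=\DD\pi_k+\frac12A\pi_k$ gives the usual string equations
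\begin{equation}\label{eq:string}
A_{kk}=2f_1k,\qquad A_{k,k-1}=f_0k+f_1s_k .
\end{equation}
If $f_1\ne0$ we are in the Laguerre case, where $s_N=\Sigma$.

Consider the equation for $A_{kl}$, where $l\in\{k,k-1\}$, and label it by $m=k+l$. The entry $(x^d)_{kl}$ is a sum over paths of length $d$ from $k$ to $l$ with steps $+1,0,-1$. An up step has weight $1$, and any other step from $i$ to $i'$ has weight $c_{i+i'}$. So only $c_{m-d+1},\dots,c_{m+d-1}$ occur.

A step has weight $c_{m+d-1}$ only if all earlier steps go up and all later steps go down. This happens for exactly one step of exactly one path. Symmetrically, $c_{m-d+1}$ occurs exactly once. The other factors in these two paths have odd, non-extreme indices, so they are non-zero. The lower terms of $A$ involve neither extreme variable.

Equation number $m$ can therefore be solved for either of its extreme variables. Starting from the generators, the equations $m=2N,2N+1,\dots$ give $c_{2N+d-1},c_{2N+d},\dots$ in turn. The equations $m=2N-1,2N-2,\dots$ give $c_{2N-d},c_{2N-d-1},\dots$ in turn. At each step, $s_k-s_N$ only involves coefficients already obtained. So all $c_m$ are tame, and the other claims follow, using~\eqref{eq:Djk} for the last one.
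\end{proof}

\begin{lemma}\label{lem:tame2}
The quantities $\Omega_{kl}$ and $b_{lj}$ are tame, and $b_{li}=0$ for all $i<N-d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:intertwine} we have $\omega(\DD\pi_i,\psi_l)=\langle\pi_i,\psi_l\rangle$ for all $i\ge0$. This reads
\begin{equation}\label{eq:Omega}
\sum_{k=N}^{i+d}\DD_{ik}\Omega_{kl}=\frac{h_i}{h_N}\,b_{li}.
\end{equation}
The coefficient $\DD_{i,i+d}$ is $-\frac12$ times the leading coefficient of $A$, so it is non-zero. For $i\ge N$ we know that $b_{li}=\delta_{li}$. Thus, for fixed $l$, equation~\eqref{eq:Omega} determines every $\Omega_{kl}$ from those with $k<N+d$.

We apply this first for $l<N+d$, starting from the generators. By antisymmetry we then know $\Omega_{kl}$ for $k<N+d$ and any $l$, and we apply it again. Finally, for $i<N$ the same equation gives $b_{li}$, and its left-hand side is empty if $i<N-d$.
\end{proof}

\begin{lemma}\label{lem:tame3}
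The series $F$ is tame, and $\partial$ maps tame quantities to tame quantities.
\end{lemma}

\begin{proof}
We have $\partial\omega(x^i,x^{i'})=\frac12\omega(Ux^i,x^{i'})+\frac12\omega(x^i,Ux^{i'})$. Differentiating the determinant that gives $Z_1^2$, we obtain
\[ F=\Tr\bigl(\Pi U|_{\mathcal P}\bigr)=\sum_{i<N}U_{ii}-\sum_{j<N\le l}U_{jl}\,b_{lj}. \]
The second sum has a bounded number of non-zero terms, all tame. From $\int(x\pi_i^2W)'=0$ we get $U_{ii}=(x^\nu)_{ii}-(2i+1+v-u)$, so the first sum is $\Sigma-uv$. Hence $F$ is tame.

For the second claim it suffices to differentiate the generators. Differentiating the orthogonality relations gives
\[ \partial h_k=U_{kk}h_k,\qquad \partial\pi_k=-\sum_{j<k}U_{kj}\pi_j . \]
The first formula shows that $\partial c_{2k-1}$ is tame. If $g$ is $x$ or $x^2$, the second one gives, for every $i\ge0$,
\[ \partial g_{ii}=\sum_{i'>i}g_{ii'}U_{i'i}-\sum_{i'<i}g_{i'i}U_{ii'}. \]
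With $g=x$ this shows that $\partial c_{2k}$ is tame. Summing over $i<N$ with $g=x^\nu$ gives $\partial\Sigma=\sum_{k<N\le j}(x^\nu)_{kj}U_{jk}$, which is tame. Lastly,
\[ \partial(h_N\Omega_{kl})=\omega\bigl((\partial+\tfrac12U)\psi_k,\psi_l\bigr)+\omega\bigl(\psi_k,(\partial+\tfrac12U)\psi_l\bigr). \]
Modulo $\mathcal P$ we have $(\partial+\frac12U)\psi_k\equiv\partial\pi_k+\frac12U\psi_k$. By the previous lemmas, this is a combination of a bounded number of $\pi_j$ with tame coefficients. Since $\omega(\pi_j,\psi_l)=h_N\Omega_{jl}$ and $\omega(\mathcal P,\psi_l)=0$, the quantity $\partial\Omega_{kl}$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:tame3}, the series $F,\partial F,\dots,\partial^rF$ are represented by fixed fractions $P_i/Q_i$. View these as $r+1$ rational functions of $r$ indeterminates, over the field of rational functions in $\ep$ and the weights. They satisfy a non-zero polynomial relation $\Psi$, whose coefficients can be taken polynomial in $\ep$ and the weights.

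The $Q_i$ do not vanish on any datum with $N$ large, so $\Psi(F,\partial F,\dots,\partial^rF)=0$ for all such data. By Proposition~\ref{prop:wick}, each coefficient in $\ep$ of the left-hand side is a polynomial in the weights. Hence the relation holds identically. As $\ep$ is algebraic over $\QQ(t)$ and $\partial=\nu\vt$, the series $F,\vt F,\dots,\vt^rF$ also satisfy a non-zero relation with coefficients polynomial in $t$ and the weights. The last assertion of the theorem follows from the specialization principle of Section~\ref{sec:order}.
\end{proof}

\appendix

\section{Some tables}\label{app:tables}

The first values in Theorem~\ref{thm:main} are the following.

\begin{center}\small
\begin{tabular}{c|rrrrrrr}
\toprule
$g$ & $0$ & $1/2$ & $1$ & $3/2$ & $2$ & $5/2$ & $3$\\
\midrule
$\qq_1^g$ & $2$ & $-6$ & $6$ & $-2$ & & & \\
$\qq_2^g$ & $9$ & $-36$ & $55$ & $-38$ & $10$ & & \\
$\qq_3^g$ & $54$ & $-270$ & $560$ & $-600$ & $330$ & $-74$ & \\
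$\qq_4^g$ & $378$ & $-2268$ & $5977$ & $-8788$ & $7533$ & $-3538$ & $706$\\
\midrule
$\hh_1^g$ & $2$ & $1$ & & & & & \\
$\hh_2^g$ & $9$ & $10$ & $5$ & & & & \\
$\hh_3^g$ & $54$ & $98$ & $104$ & $41$ & & & \\
$\hh_4^g$ & $378$ & $982$ & $1647$ & $1380$ & $509$ & & \\
\bottomrule
\end{tabular}
\end{center}

The numbers $\hh_n^g$ agree with the table in the arXiv version of~\cite{BCD22}, except that $\hh_4^{1/2}$ is printed there as $983$. The value $982$ is the one consistent with the total $\sum_g\hh_4^g=4896$, given by the case $N=1$ of~\eqref{eq:gauss}.

For $u=v=z=2$, Theorems~\ref{thm:bip} and~\ref{thm:tri} give the values below. Those of $K_n$ and $T_n$ agree with the corresponding weighted row sums of the tables of~\cite{BCD22}.

\begin{center}\small
\begin{tabular}{c|rrrr}
\toprule
$n$ & $1$ & $2$ & $3$ & $4$\\
\midrule
$\tK_n$ & $1$ & $3$ & $13$ & $71$\\
$K_n$ & $8$ & $56$ & $560$ & $6960$\\
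\bottomrule
\end{tabular}
\qquad
\begin{tabular}{c|rrrr}
\toprule
$n$ & $0$ & $1$ & $2$ & $3$\\
\midrule
$\tT_n$ & $1$ & $5$ & $60$ & $1105$\\
$T_n$ & $6$ & $82$ & $2520$ & $113234$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
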